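\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathfrak B}
\newcommand{\ah}{\widehat{\mathfrak a}}
\newcommand{\Ah}{\widehat A}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Quantitative Homogenization and\\ Uniform Lipschitz Estimates for Lam\'e--Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

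\begin{abstract}
We give a short proof of B.~Wang's convergence rates and uniform Lipschitz and pressure bounds for an elastic body with periodic incompressible inclusions under a prescribed traction. Both main theorems are obtained under their original hypotheses. The proof rests on two observations. First, once the pressure is written as the divergence of a gradient field, the Lam\'e--Stokes system becomes an unconstrained elliptic system with piecewise constant coefficients. No separate interface theory is then needed. Second, the residual estimate behind the convergence rates also gives the large-scale Lipschitz bound, if it is tested with a dipole solution of the effective problem. One absorption argument treats the interior, the boundary and the pressure together, without compactness or excess decay.
\end{abstract}

\section{Introduction}\label{sec:intro}

An elastic body containing small incompressible particles obeys the Lam\'e system in the matrix and the Stokes system in the particles. Fu and Jing \cite{FuJing} obtained this model as a limit of infinite bulk modulus. For periodic particles and a prescribed traction, Wang \cite{Wang} proved sharp homogenization rates, together with pointwise bounds on the gradient and the pressure that do not depend on the period. We reprove these two results by a shorter route.

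\medskip\noindent\textbf{(G)} The body \(\Omega\subset\R^d\), \(d\ge2\), is a bounded connected Lipschitz domain. The model inclusion \(\omega\) is a Lipschitz domain compactly contained in \(Y=(-\frac12,\frac12)^d\), with \(Y\setminus\overline\omega\) connected. For \(0<\eps<1\), the cubes \(\eps(k+Y)\), \(k\in\mathbb Z^d\), are called cells. A cell is \emph{complete} if its closure lies in \(\Omega\), and \(D_\eps\) is the union of the sets \(\eps(k+\omega)\) over all complete cells.

\medskip
Put \(a=\frac14\dist(\omega,\partial Y)\). The inclusions stay at distance at least \(4a\eps\) from \(\partial\Omega\) and at least \(8a\eps\) from one another.

Write \(M^s\) for the symmetric part of a matrix, and set \((\nabla v)_{i\alpha}=\partial_\alpha v^i\) and \(\D v=(\nabla v)^s\). The divergence of a matrix field acts on its rows. The two phases have the tensors
\[
 A_+M=\lambda(\tr M)\I+2\mu M^s,\qquad A_-M=2\widetilde\mu M^s,
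 \qquad \mu>0,\quad d\lambda+2\mu>0,\quad\widetilde\mu>0.
\]
They are symmetric, and there are constants \(c_0,c_1>0\) such that
\begin{equation}\label{eq:material}
 A_\pm M:M\ge c_0|M^s|^2,\qquad |A_\pm M|^2\le c_1\,A_\pm M:M .
\end{equation}
Let \(A_\eps=A_-\) in \(D_\eps\) and \(A_\eps=A_+\) elsewhere. \emph{Pressures are always extended by zero outside the inclusions.} Let \(\mathcal R\) be the space of rigid displacements, and set
\[
 V=\Bigl\{v\in H^1(\Omega;\R^d):\int_{\partial\Omega}v\cdot\ell=0\ \text{ for all }\ell\in\mathcal R\Bigr\}.
\]
Throughout, the traction \(g\in H^{-1/2}(\partial\Omega;\R^d)\) annihilates \(\mathcal R\). The unknown \((u_\eps,p_\eps)\in V\times L^2(D_\eps)\) is the weak solution of
\begin{equation}\label{eq:micro}
 \begin{cases}
 \diver(A_\eps\nabla u_\eps+p_\eps\I)=0&\text{in }\Omega,\\
 \diver u_\eps=0&\text{in }D_\eps,\\
 (A_\eps\nabla u_\eps)n=g&\text{on }\partial\Omega.
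 \end{cases}
\end{equation}
The first equation holds across the interfaces, so it includes the continuity of the traction.

\subsection{Main results}

The correctors \((\chi,r)\) and the effective displacement \(u_0\) are defined in \eqref{eq:cell} and \eqref{eq:effective}. For a periodic function \(m\) we write \(m^\eps(x)=m(x/\eps)\). The products \(\chi^\eps\nabla u_0\) and \(r^\eps\nabla u_0\) below are the terms \(\chi_j^\beta(x/\eps)(\D u_0)_j^\beta\) and \(r_j^\beta(x/\eps)(\D u_0)_j^\beta\) of \cite{Wang}. For an open set \(S\subset\Omega\), let
\[
 \operatorname{Err}(S)=\|u_\eps-u_0-\eps\chi^\eps\nabla u_0\|_{H^1(S)}
 +\|p_\eps-r^\eps\nabla u_0\|_{L^2(D_\eps\cap S)} .
\]
The following two statements are Theorems 1.1 and 1.2 of \cite{Wang}.

\begin{theorem}[Quantitative homogenization]\label{thm:rates}
Let \textup{(G)} hold and let \(0<\eps<1\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
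\item If \(\partial\Omega\in C^{1,1}\) and \(u_0\in H^2(\Omega;\R^d)\), then
\begin{equation}\label{eq:L2}
 \|u_\eps-u_0\|_{L^2(\Omega)}\le C\eps\|u_0\|_{H^2(\Omega)} .
\end{equation}
\item There is an exponent \(q=q(d,\lambda,\mu,\widetilde\mu)\), equal to \(2\) for \(d=2\) and lying in \((2,d)\) for \(d\ge3\), with the following property. If \(u_0\in W^{2,q}(\Omega;\R^d)\), then
\begin{equation}\label{eq:global}
 \operatorname{Err}(\Omega)\le C\eps^{1/2}\|u_0\|_{W^{2,q}(\Omega)} .
\end{equation}
If moreover \(\partial\Omega\in C^{1,1}\), then every \(\Omega'\Subset\Omega\) satisfies
\begin{equation}\label{eq:interior}
 \operatorname{Err}(\Omega')\le C_{\Omega'}\,\eps\,\|u_0\|_{W^{2,q}(\Omega)} .
\end{equation}
When \(\partial\omega\in C^{1,\kappa}\) for some \(0<\kappa<1\), both assertions hold with \(q=2\) in every dimension.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global Lipschitz and pressure estimates]\label{thm:lip}
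Let \textup{(G)} hold, let \(0<\tau<\kappa<1\), and let \(\partial\Omega\) and \(\partial\omega\) be of class \(C^{1,\kappa}\). If \(g\in C^{0,\tau}(\partial\Omega;\R^d)\), then for all \(0<\eps<1\),
\[
 \|\nabla u_\eps\|_{L^\infty(\Omega)}+\|p_\eps\|_{L^\infty(D_\eps)}\le C\|g\|_{C^{0,\tau}(\partial\Omega)} .
\]
\end{theorem}

Here and below, \(C\) depends only on \(d,\lambda,\mu,\widetilde\mu,\Omega,\omega\), and on \(\kappa,\tau\) where they occur. The constant \(C_{\Omega'}\) depends in addition on \(\dist(\Omega',\partial\Omega)\).

\subsection{Related work and proof strategy}

Uniform Lipschitz estimates in periodic homogenization go back to the compactness method of Avellaneda and Lin \cite{AL}, which Kenig, Lin and Shen \cite{KLS} extended to Neumann problems. Armstrong and Smart \cite{ASm} replaced compactness by a quantitative excess decay, and this was carried to the boundary in \cite{ASh,Shen17}. The proof in \cite{Wang} uses both schemes. It builds a Schauder theory for the mixed interface problem along the lines of \cite{Zhuge}, runs a compactness iteration in the interior and an excess decay at the boundary, and recovers the pressure at the end. Liu and Du \cite{LiuDu} treat rigid inclusions, also by interior and boundary Campanato iterations.

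We replace the interface theory by an algebraic identity, Lemma~\ref{lem:lift}. If \(w=\nabla\Delta^{-1}p\), then \((u,w)\) solves an ordinary elliptic system with piecewise constant coefficients. Since \(p=\diver w\), a gradient estimate for that system controls the full pressure, including its mean. The gradient bound we need is a special case of a theorem of Li and Nirenberg \cite{LN}. Appendix~\ref{app} proves it directly, combining the laminate estimate of \cite{CKV} with the telescoping argument of X.-J.~Wang \cite{XJW}. An auxiliary Poisson equation is also used by Dong \cite{Dong}, there to remove a jump of the flux.

All the homogenization is contained in one residual estimate, Lemma~\ref{lem:residual}. Its ingredients, smoothing and flux correctors, are standard, as is the duality that gives the \(L^2\) rate; see \cite{Suslina,SZ,Shen18,Wang}. Its consequence \eqref{eq:dual} is a quantitative form of the oscillating test function method \cite{MT}, close to the commutator identities of \cite{DGO}.

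For Theorem~\ref{thm:lip}, let \(K\) be the largest quadratic mean of \(|\nabla u_\eps|+|p_\eps|\) over balls of radius \(L\eps\). We test \eqref{eq:dual} with a dipole solution of the \emph{effective} problem. This shows that the oscillation of \(u_\eps-u_0\) on such a ball, divided by the radius, is a small multiple of \(K\) when \(L\) is large. Caccioppoli's inequality then bounds \(K\) by a constant plus a small multiple of itself. The decay of the dipole comes from a duality argument familiar from Green function estimates \cite{AL,BG}. The cutoffs that are constant near the inclusions are borrowed from the study of rigid particles \cite{DG}. We know of no earlier occurrence of Lemma~\ref{lem:lift} or of this absorption argument.

No result of \cite{Wang} is used. Besides Sobolev space inequalities, we quote Korn's inequality, Bogovski\u{\i}'s lemma, the Babu\v ska--Brezzi theorem, Meyers' estimate, and the constant-coefficient estimates \eqref{eq:H2} and \eqref{eq:schauder}. Sections~\ref{sec:mixed} and~\ref{sec:local} contain the energy and local estimates. Sections~\ref{sec:rates} and~\ref{sec:lip} prove the two theorems.

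\section{Mixed formulation and effective elasticity}\label{sec:mixed}

\subsection{Stability of the mixed problem}

Let \(\HH=H^1(\Omega;\R^d)\times L^2(D_\eps)\). For \(X=(u,p)\) and \(\Phi=(\varphi,\xi)\) in \(\HH\), define the symmetric form
\[
 \B(X,\Phi)=\int_\Omega\bigl(A_\eps\nabla u:\nabla\varphi+p\diver\varphi+\xi\diver u\bigr).
\]
We measure gradient and pressure together, through
\[
 |X|_*=|\nabla u|+|p|,\qquad \|X\|_S=\bigl\||X|_*\bigr\|_{L^2(S\cap\Omega)} .
\]
The weak form of \eqref{eq:micro}, for \(X_\eps=(u_\eps,p_\eps)\), is
\begin{equation}\label{eq:weak}
 \B(X_\eps,\Phi)=\langle g,\varphi\rangle\qquad\text{for all }\Phi=(\varphi,\xi)\in\HH .
\end{equation}
Korn's inequality \cite[Chapter~I]{OSY} states that \(\|w\|_{H^1(\Omega)}\le C(\|\D w\|_{L^2(\Omega)}+\|w\|_{L^2(\Omega)})\), and that the last term may be dropped when \(w\in V\).

Fix a cube \(Y'\) with \(\omega\Subset Y'\Subset Y\). Extend a given \(\xi\in L^2(\omega)\) by a constant so that it has mean zero on \(Y'\). Bogovski\u{\i}'s lemma \cite[Theorem~III.3.1]{Galdi} then provides
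\begin{equation}\label{eq:bog}
 \varphi\in H^1_0(Y';\R^d),\qquad \diver\varphi=\xi\ \text{ in }\omega,\qquad
 \|\nabla\varphi\|_{L^2(Y')}\le C\|\xi\|_{L^2(\omega)} .
\end{equation}
Applying this in each complete cell shows that \(\diver\) maps \(V\) onto \(L^2(D_\eps)\). By Korn's inequality and the Babu\v ska--Brezzi theorem \cite[Chapter~4]{BBF}, problem \eqref{eq:weak} has exactly one solution with \(u_\eps\in V\).

We write \(U_t(x)=\Omega\cap B_t(x)\).

\begin{lemma}[Energy estimates]\label{lem:energy}
Let \(E=(e,\pi)\in\HH\) and \(0\le R\in L^2(\Omega)\) satisfy
\[
 |\B(E,\Phi)|\le\int_\Omega R\,|\Phi|_*\qquad\text{for all }\Phi\in\HH .
\]
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If \(e\in V\), then \(\|e\|_{L^2(\Omega)}+\|E\|_\Omega\le C\|R\|_{L^2(\Omega)}\).
\item If \(x\in\overline\Omega\) and \(3\sqrt d\,\eps\le t\le1\), then
\[
 \|E\|_{U_t(x)}\le C\bigl(t^{-1}\|e\|_{L^2(U_{2t}(x))}+\|R\|_{L^2(U_{2t}(x))}\bigr).
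\]
\end{enumerate}
\end{lemma}

\begin{proof}
All norms in this proof are taken in \(L^2(\Omega)\). Let \(0\le\zeta\le1\) be Lipschitz and constant on each cube \(\eps(k+Y')\). Lift \(\pi\) cell by cell to a field \(\varphi\), using \eqref{eq:bog}. Then \(\nabla(\zeta^2\varphi)=\zeta^2\nabla\varphi\) and \(\|\zeta\nabla\varphi\|\le C\|\zeta\pi\|\). The test pair \((\zeta^2\varphi,0)\) therefore gives
\[
 \|\zeta\pi\|\le C\bigl(\|\zeta\nabla e\|+\|\zeta R\|\bigr).
\]
Next take the test pair \((\zeta^2e,-\zeta^2\pi)\). Because \(\nabla\zeta=0\) in \(D_\eps\), the two pressure terms in \(\B\) cancel. With \(\Theta=\|\zeta R\|+\||\nabla\zeta|\,e\|\), we get from \eqref{eq:material}
\[
 \|\zeta\D e\|^2\le C\Theta\bigl(\|\zeta|E|_*\|+\Theta\bigr).
\]
For \(\zeta=1\), these two bounds and Korn's inequality on \(V\) prove (a). In general, Korn's inequality for \(\zeta e\) gives \(\|\zeta\nabla e\|\le C(\|\zeta\D e\|+\Theta+\|\zeta e\|)\). By Young's inequality,
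\[
 \|\zeta|E|_*\|\le C\bigl(\Theta+\|\zeta e\|\bigr).
\]
It remains to choose \(\zeta\) for (b). Let \(0\le\eta\le1\) equal \(1\) on \(B_{4t/3}(x)\) and vanish outside \(B_{5t/3}(x)\), with \(|\nabla\eta|\le C/t\). Let \(\vartheta\in C_c^\infty(Y;[0,1])\) equal \(1\) on \(Y'\), and extend it periodically. On the cell with center \(y\), set \(\zeta=\eta+\vartheta^\eps(\eta(y)-\eta)\). Then \(\zeta=1\) on \(B_t(x)\) and \(\zeta=0\) outside \(B_{2t}(x)\). Since \(|\eta(y)-\eta|\le C\eps/t\) on the cell, we also have \(|\nabla\zeta|\le C/t\).
\end{proof}

\subsection{Cell problems and correctors}

Let \(A\) be the periodic tensor equal to \(A_-\) on \(\omega+\mathbb Z^d\) and to \(A_+\) elsewhere. For each matrix \(M\), there are a unique periodic \(\chi_M\in H^1(Y;\R^d)\) with mean zero and a unique \(r_M\in L^2(\omega)\), extended periodically, such that
\begin{equation}\label{eq:cell}
 \Sigma_M:=A(M+\nabla\chi_M)+r_M\I,\qquad \diver\Sigma_M=0\ \text{ in }\R^d,\qquad
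 \tr(M+\nabla\chi_M)=0\ \text{ in }\omega .
\end{equation}
This follows as before from \eqref{eq:bog} and the periodic Korn inequality. The solution is linear in \(M\) and depends only on \(M^s\). We write \(\chi M\), \(rM\), \(\Sigma M\) for \(\chi_M\), \(r_M\), \(\Sigma_M\), also when \(M\) varies with \(x\).

The effective tensor is \(\Ah M=\int_Y\Sigma_M\). Testing \eqref{eq:cell} with \(\chi_N\) and using the constraint gives
\[
 \Ah M:N=\int_YA(M+\nabla\chi_M):(N+\nabla\chi_N).
\]
Hence \(\Ah\) is symmetric, \(\Ah M=\Ah M^s\), and \(\Ah M:M\ge c_0|M^s|^2\) by Jensen's inequality.

Let \(F_M\) be the periodic mean-zero solution of \(\Delta F_M=\Sigma_M-\Ah M\). Its divergence is periodic, harmonic and of mean zero, so it vanishes. Thus \(\phi_{i\alpha\gamma}M=\partial_\gamma(F_M)_{i\alpha}-\partial_\alpha(F_M)_{i\gamma}\) defines a periodic \(\phi\in H^1(Y)\) with
\begin{equation}\label{eq:flux}
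 (\Sigma M-\Ah M)_{i\alpha}=\partial_\gamma\phi_{i\alpha\gamma}M,\qquad \phi_{i\alpha\gamma}=-\phi_{i\gamma\alpha}.
\end{equation}

\subsection{Effective equation}

Set \(\ah(u,\varphi)=\int_\Omega\Ah\nabla u:\nabla\varphi\). This form is coercive on \(V\). The effective displacement \(u_0\in V\) is the solution of
\begin{equation}\label{eq:effective}
 \ah(u_0,\varphi)=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}
By \eqref{eq:weak} and \eqref{eq:effective}, Lemma~\ref{lem:energy} applies to \((u_\eps-b,p_\eps)\) with \(R=C|\nabla u_0|\), for every constant vector \(b\). In particular,
\begin{equation}\label{eq:apriori}
 \|X_\eps\|_\Omega\le C\|\nabla u_0\|_{L^2(\Omega)}\le C\|g\|_{H^{-1/2}(\partial\Omega)} .
\end{equation}

For a bounded linear functional \(\Lambda\) on \(H^1(\Omega;\R^d)\), the \emph{dual solution} of \(\Lambda\) is the \(v\in V\) with \(\ah(v,\varphi)=\Lambda(\varphi)\) for all \(\varphi\in V\). Let \(h\in\mathcal R\) be determined by \(\int_{\partial\Omega}h\cdot\ell=-\Lambda(\ell)\) for \(\ell\in\mathcal R\). Since \(H^1(\Omega;\R^d)=V\oplus\mathcal R\),
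\begin{equation}\label{eq:dualsol}
 \ah(v,\varphi)=\Lambda(\varphi)+\int_{\partial\Omega}h\cdot\varphi\qquad\text{for all }\varphi\in H^1(\Omega;\R^d).
\end{equation}
As \(\mathcal R\) has finite dimension, any fixed norm of the extra traction \(h\) is at most \(C\|\Lambda|_{\mathcal R}\|\).

We use two classical estimates for weak solutions \(v\) of the constant-coefficient traction problem
\[
 -\diver(A^0\nabla v)=f,\qquad (A^0\nabla v)n=h\ \text{ on }\partial\Omega,\qquad A^0\in\{\Ah,A_+\}.
\]
If \(\partial\Omega\in C^{1,1}\) and \(v\) is a solution in \(\Omega\), then \cite[Theorems~4.16 and~4.18]{McLean}
\begin{equation}\label{eq:H2}
 \|v\|_{H^2(\Omega)}\le C\bigl(\|v\|_{H^1(\Omega)}+\|f\|_{L^2(\Omega)}+\|h\|_{H^{1/2}(\partial\Omega)}\bigr).
\end{equation}
Next let \(\partial\Omega\in C^{1,\kappa}\), \(0<\tau<\kappa<1\), \(x\in\overline\Omega\) and \(0<t\le1+\operatorname{diam}\Omega\). Suppose that the equation holds in \(U_{2t}=U_{2t}(x)\) and the boundary condition on \(\partial\Omega\cap B_{2t}(x)\). The interior and boundary Schauder estimates (see \cite{ADN} and \cite[Section~9]{Shen17}) give
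\begin{equation}\label{eq:schauder}
 \|\nabla v\|_{L^\infty(U_t)}+t^\tau[\nabla v]_{C^{0,\tau}(U_t)}
 \le C\bigl(t^{-d/2}\|\nabla v\|_{L^2(U_{2t})}+t\|f\|_{L^\infty(U_{2t})}+\|h\|_{C^{0,\tau}(\partial\Omega)}\bigr).
\end{equation}

\section{Local interface estimates and cell correctors}\label{sec:local}

Let \(B\) be a ball and let \(\theta\) be the indicator function of a measurable set \(D\subset B\). In this section \(A=\theta A_-+(1-\theta)A_+\). We consider pairs \(X=(u,p)\in H^1(B;\R^d)\times L^2(B)\) with
\begin{equation}\label{eq:local}
 \diver(A\nabla u+p\I)=0,\qquad \theta\diver u=0,\qquad p=\theta p\qquad\text{in }B .
\end{equation}

\begin{lemma}[Removal of the constraint]\label{lem:lift}
For \(d\times d\) matrices \(M,N\), define
\[
 \mathbb A(M,N)=\Bigl(AM+\theta(\tr N)\I+\tfrac{c_0}{4}\bigl((\tr M)\I-M^T\bigr),\ \
 \tfrac1{c_1}(AM+N)-\theta(\tr M)\I\Bigr).
\]
The tensor \(\mathbb A\) is constant on \(D\) and on \(B\setminus D\), and
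\begin{equation}\label{eq:legendre}
 \mathbb A(M,N):(M,N)\ge\tfrac{c_0}4|M|^2+\tfrac1{2c_1}|N|^2 .
\end{equation}
If \((u,p)\) solves \eqref{eq:local}, there is \(w\in H^1(B;\R^d)\) with \(\diver w=p\) and \(\|\nabla w\|_{L^2(B)}\le\|p\|_{L^2(B)}\) such that \(W=(u,w)\) solves \(\diver(\mathbb A\nabla W)=0\) in \(B\).
\end{lemma}

\begin{proof}
In the quadratic form, the terms \(\pm\theta\tr M\tr N\) cancel. What remains is
\[
 AM:M+\tfrac1{c_1}\bigl(AM:N+|N|^2\bigr)+\tfrac{c_0}4\bigl((\tr M)^2-M^T:M\bigr).
\]
By \eqref{eq:material}, \(\frac1{c_1}|AM:N|\le\frac12AM:M+\frac1{2c_1}|N|^2\) and \(\frac12AM:M\ge\frac{c_0}2|M^s|^2\). Together with \(M^T:M=2|M^s|^2-|M|^2\), this proves \eqref{eq:legendre}.

Let \(w\) be the gradient of the Newtonian potential of \(p\mathbf 1_B\). In \(B\) we have \(\diver w=p\) and \(\Delta w=\nabla p\), and the bound on \(\nabla w\) is Plancherel's theorem. By \eqref{eq:local},
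\[
 \mathbb A(\nabla u,\nabla w)=\Bigl(A\nabla u+p\I+\tfrac{c_0}4\bigl((\diver u)\I-(\nabla u)^T\bigr),\ \ \tfrac1{c_1}(A\nabla u+\nabla w)\Bigr).
\]
The field \((\diver u)\I-(\nabla u)^T\) is divergence free for every \(u\), and \(\diver(\nabla w)=\diver(p\I)\). So both components are divergence free.
\end{proof}

\begin{proposition}[Local estimate for gradient and pressure]\label{prop:local}
Let \(X\) solve \eqref{eq:local} in \(B=B_a(y)\), where \(D\) is either \(B\cap(\omega+\mathbb Z^d)\) or empty. There is \(s=s(d,\lambda,\mu,\widetilde\mu)>2\) such that
\[
 \bigl\||X|_*\bigr\|_{L^s(B_{a/2}(y))}\le C\bigl\||X|_*\bigr\|_{L^2(B_a(y))} .
\]
If \(\partial\omega\in C^{1,\kappa}\), this holds with \(s=\infty\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, it is enough to prove \(\|\nabla W\|_{L^s(B_{a/2})}\le C\|\nabla W\|_{L^2(B_a)}\). For some \(s>2\) depending only on the dimensions and the ellipticity bounds, this is Meyers' estimate, which holds for all bounded measurable systems satisfying \eqref{eq:legendre}; see \cite{Meyers} and \cite[Chapter~V]{Giaquinta}.

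Now let \(\partial\omega\in C^{1,\kappa}\). Near an interface point, rotate the axes so that the interface is a graph \(x_d=\psi(x')\), and use \((x',x_d-\psi(x'))\) as coordinates. The new coefficients are bounded and elliptic. They depend only on \(\nabla\psi(x')\) and on the sign of the last coordinate, so they are \(C^{0,\kappa}\) in \(x'\), uniformly in the last coordinate. Lemma~\ref{lem:laminate} applies to them. It also applies away from the interface, where \(\mathbb A\) is constant. A finite covering gives the case \(s=\infty\).
\end{proof}

Apply the proposition to the pair \((My+\chi_M,r_M)\) on finitely many balls covering \(\overline Y\). We obtain
\begin{equation}\label{eq:correctors}
 \chi\in W^{1,s}(Y),\qquad r\in L^s(Y),\qquad\text{with }s=\infty\text{ if }\partial\omega\in C^{1,\kappa}.
\end{equation}

\section{Quantitative homogenization}\label{sec:rates}

\subsection{First-order approximation and residual estimate}

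From now on \(Q\) ranges over the cells that meet \(\Omega\), and \(Q^*\) is the concentric cube of side \(3\eps\). Let \(\Omega^\circ=\{x\in\Omega:\dist(x,\partial\Omega)>2d\eps\}\). Call \(Q\) \emph{inner} if \(Q^*\subset\Omega^\circ\), and \emph{outer} otherwise. If \(Q\) is outer, then \(Q^*\) lies within distance \(5d\eps\) of \(\partial\Omega\).

For \(v\in H^1(\Omega;\R^d)\), let \(M_Q\) be the mean of \(\nabla v\) over \(Q^*\) when \(Q\) is inner, and let \(M_Q=0\) when \(Q\) is outer. Define
\[
 \beta_Q(v)=\|\nabla v-M_Q\|_{L^2(Q^*\cap\Omega)} .
\]
Let \(\rho_\eps\) be a standard mollifier supported in \(B_\eps\), and set
\[
 G=\rho_\eps*(\mathbf 1_{\Omega^\circ}\nabla v),\qquad Tv=(v+\eps\chi^\eps G,\ r^\eps G).
\]
The support of \(G\) is compact in \(\Omega\) and meets only complete cells. Thus \(A_\eps=A^\eps\) there, \(Tv\in\HH\), and the displacement of \(Tv\) has the same trace as \(v\).

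On \(Q\) we have \(G-M_Q=\rho_\eps*(\mathbf 1_{\Omega^\circ}\nabla v-M_Q)\), and this convolution involves only values in \(Q^*\). Hence \(|G-M_Q|+\eps|\nabla G|\le C\eps^{-d/2}\beta_Q(v)\) on \(Q\). For every periodic \(m\in L^2(Y)\), it follows that
\begin{equation}\label{eq:smooth}
 \bigl\|m^\eps\bigl(|G-M_Q|+\eps|\nabla G|\bigr)\bigr\|_{L^2(Q)}\le C\|m\|_{L^2(Y)}\,\beta_Q(v).
\end{equation}

\begin{lemma}[Residual estimate]\label{lem:residual}
For each \(v\in H^1(\Omega;\R^d)\) there is \(R_v\ge0\), with \(\|R_v\|_{L^2(Q\cap\Omega)}\le C\beta_Q(v)\) for all \(Q\), such that
\begin{equation}\label{eq:residual}
 |\B(Tv,\Phi)-\ah(v,\varphi)|\le\int_\Omega R_v\,|\Phi|_*\qquad\text{for all }\Phi=(\varphi,\xi)\in\HH .
\end{equation}
Consequently,
\begin{equation}\label{eq:dual}
 |\ah(v,u_\eps-u_0)|\le C\sum_Q\beta_Q(v)\,\|X_\eps\|_Q .
\end{equation}
\end{lemma}

\begin{proof}
Write \(Tv=(\tilde v,\tilde p)\). Then \(\nabla\tilde v=\nabla v+(\nabla\chi)^\eps G+\eps\chi^\eps\nabla G\), where the last term is the matrix with columns \(\eps\chi^\eps\partial_\alpha G\). By \eqref{eq:cell},
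\begin{align*}
 A_\eps\nabla\tilde v+\tilde p\,\I-\Ah\nabla v
 &=(A_\eps-\Ah)(\nabla v-G)+\eps A_\eps(\chi^\eps\nabla G)+(\Sigma^\eps-\Ah)G&&\text{in }\Omega,\\
 \diver\tilde v&=\tr(\nabla v-G)+\eps\tr(\chi^\eps\nabla G)&&\text{in }D_\eps .
\end{align*}
By \eqref{eq:flux},
\[
 \bigl((\Sigma^\eps-\Ah)G\bigr)_{i\alpha}=\eps\partial_\gamma(\phi^\eps_{i\alpha\gamma}G)-\eps\phi^\eps_{i\alpha\gamma}\partial_\gamma G .
\]
The first term on the right integrates to zero against \(\partial_\alpha\varphi^i\), because \(\phi\) is skew in \((\alpha,\gamma)\) and \(G\) has compact support. This proves \eqref{eq:residual} with
\[
 R_v=C\bigl(|\nabla v-G|+\eps(|\chi|+|\phi|)^\eps|\nabla G|\bigr).
\]
The bound on \(R_v\) follows from \eqref{eq:smooth}. Finally, the symmetry of \(\B\), \eqref{eq:weak} and \eqref{eq:effective} give \(\B(Tv,X_\eps)=\langle g,v\rangle=\ah(v,u_0)\). So \eqref{eq:dual} is the case \(\Phi=X_\eps\) of \eqref{eq:residual}.
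\end{proof}

\subsection{Convergence rates}

Extend functions from \(\Omega\) to \(\R^d\) by Stein's operator, which is bounded on every \(W^{2,q}\) \cite[Chapter~VI]{Stein}. For \(F\in H^1(\R^d)\), the integral of \(|F|^2\) over the \(t\)-neighborhood of \(\partial\Omega\) is at most \(Ct\|F\|_{H^1(\R^d)}^2\). This is the embedding \(H^1(\R)\subset L^\infty(\R)\), used along the vertical lines of each boundary chart. Together with Poincar\'e's inequality on the cubes \(Q^*\), it gives, for \(v\in H^2(\Omega;\R^d)\),
\begin{equation}\label{eq:sums}
 \sum_{Q\text{ inner}}\|\nabla v-M_Q\|_{L^2(Q^*)}^2\le C\eps^2\|v\|_{H^2(\Omega)}^2,\qquad
 \sum_{Q\text{ outer}}\|\nabla v\|_{L^2(Q^*)}^2\le C\eps\|v\|_{H^2(\Omega)}^2 .
\end{equation}
In particular, these bounds hold for the corresponding sums of \(\beta_Q(v)^2\).

Let \(u_0\in H^2(\Omega;\R^d)\). In the rest of this section, \(G\) and \(M_Q\) refer to \(v=u_0\). Put \(E=(e,\pi)=X_\eps-Tu_0\). Then \(e\in V\), and by \eqref{eq:residual} the pair \(E\) satisfies the hypothesis of Lemma~\ref{lem:energy} with \(R=R_{u_0}\). Part (a) of that lemma and \eqref{eq:sums} yield
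\begin{equation}\label{eq:Eglobal}
 \|e\|_{L^2(\Omega)}+\|E\|_\Omega\le C\eps^{1/2}\|u_0\|_{H^2(\Omega)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rates}\textup{(i)}]
On an outer cell \(M_Q=0\), so \eqref{eq:smooth} gives \(\|Tu_0\|_Q\le C\beta_Q(u_0)\). By \eqref{eq:apriori}, \eqref{eq:sums} and \eqref{eq:Eglobal},
\[
 \sum_{Q\text{ inner}}\|X_\eps\|_Q^2\le C\|u_0\|_{H^2(\Omega)}^2,\qquad
 \sum_{Q\text{ outer}}\|X_\eps\|_Q^2\le C\eps\|u_0\|_{H^2(\Omega)}^2 .
\]
Let \(z=u_\eps-u_0\in V\), and let \(v\) be the dual solution of \(\varphi\mapsto\int_\Omega z\cdot\varphi\). By \eqref{eq:dualsol} and \eqref{eq:H2}, \(\|v\|_{H^2(\Omega)}\le C\|z\|_{L^2(\Omega)}\). Apply the Cauchy--Schwarz inequality in \eqref{eq:dual}, separately to the inner and the outer cells, and use \eqref{eq:sums} for \(v\). We get
\[
 \|z\|_{L^2(\Omega)}^2=\ah(v,z)\le C\bigl(\eps+\eps^{1/2}\eps^{1/2}\bigr)\|z\|_{L^2(\Omega)}\|u_0\|_{H^2(\Omega)} .\qedhere
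\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}\textup{(ii)}]
\textbf{Step 1: The exponent.} Put \(m=|\chi|+|\nabla\chi|+|r|\). We choose \(q\) so that
\begin{equation}\label{eq:multiplier}
 \|mF\|_{L^2(Y)}+\bigl\||\chi||\nabla F|\bigr\|_{L^2(Y)}\le C\bigl(\|F\|_{L^2(Y)}+\|\nabla F\|_{L^q(Y)}\bigr)
 \qquad\text{for }F\in W^{1,q}(Y).
\end{equation}
If \(\partial\omega\in C^{1,\kappa}\), then \(m\) is bounded by \eqref{eq:correctors}, and \(q=2\) works. If \(d=2\), then \(\chi\) is bounded and \(H^1(Y)\subset L^{2s/(s-2)}(Y)\), so \(q=2\) works again. If \(d\ge3\), decrease \(s\) so that \(2<s<d\), and define \(q\) by \(\frac1q=\frac12+\frac1d-\frac1s\). Then \(2<q<d\). The Sobolev embeddings \(W^{1,q}\subset L^{2s/(s-2)}\) and \(W^{1,s}\subset L^{2q/(q-2)}\), with H\"older's inequality, give \eqref{eq:multiplier}.

\smallskip\noindent\textbf{Step 2: The global estimate.} Let \(H=\nabla u_0-G\). The error in the theorem differs from \(E\) by \((\eps\chi^\eps H,r^\eps H)\). Hence, for every open \(S\subset\Omega\),
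\begin{equation}\label{eq:split}
 \operatorname{Err}(S)\le C\bigl(\|e\|_{L^2(S)}+\|E\|_S+\|\Gamma\|_{L^2(S)}\bigr),\qquad
 \Gamma=m^\eps|H|+\eps|\chi^\eps||\nabla H| .
\end{equation}
On a cell \(Q\), write \(H=(\nabla u_0-M_Q)-(G-M_Q)\). Use the rescaled form of \eqref{eq:multiplier} for the first part and \eqref{eq:smooth} for the second. This gives
\[
 \|\Gamma\|_{L^2(Q)}\le C\|\nabla u_0-M_Q\|_{L^2(Q^*)}+C\eps^{1+\frac d2-\frac dq}\|\nabla^2u_0\|_{L^q(Q)} .
\]
There are at most \(C\eps^{-d}\) cells. By H\"older's inequality, the squares of the last terms add up to at most \(C\eps^2\|u_0\|_{W^{2,q}(\Omega)}^2\). With \eqref{eq:sums}, we conclude that
\begin{equation}\label{eq:Gamma}
 \sum_{Q\text{ inner}}\|\Gamma\|_{L^2(Q)}^2\le C\eps^2\|u_0\|_{W^{2,q}(\Omega)}^2,\qquad
 \sum_{Q\text{ outer}}\|\Gamma\|_{L^2(Q)}^2\le C\eps\|u_0\|_{W^{2,q}(\Omega)}^2 .
\end{equation}
Now \eqref{eq:global} follows from \eqref{eq:Eglobal}, \eqref{eq:split} and \eqref{eq:Gamma}.

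\smallskip\noindent\textbf{Step 3: The interior estimate.} Let \(\partial\Omega\in C^{1,1}\) and \(t=\frac14\min\{1,\dist(\Omega',\partial\Omega)\}\). If \(5d\eps>t\), then \eqref{eq:global} already implies \eqref{eq:interior}. Otherwise the balls \(B_{2t}(x)\), \(x\in\Omega'\), meet only inner cells. By \eqref{eq:smooth},
\[
 \|\chi^\eps G\|_{L^2(Q)}\le C\bigl(\beta_Q(u_0)+\eps^{d/2}|M_Q|\bigr)\le C\|\nabla u_0\|_{L^2(Q^*\cap\Omega)} .
\]
So part (i) gives \(\|e\|_{L^2(\Omega)}\le C\eps\|u_0\|_{H^2(\Omega)}\). Cover \(\Omega'\) by finitely many balls \(B_t(x)\) with \(x\in\Omega'\), their number depending only on \(t\) and \(\Omega\). On each ball apply Lemma~\ref{lem:energy}(b), and bound \(R_{u_0}\) by the first sum in \eqref{eq:sums}. We obtain \(\|E\|_{\Omega'}\le C_{\Omega'}\eps\|u_0\|_{H^2(\Omega)}\). Then \eqref{eq:split} and the first sum in \eqref{eq:Gamma} prove \eqref{eq:interior}.
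\end{proof}

\section{Uniform Lipschitz and full pressure estimates}\label{sec:lip}

In this section \(\partial\Omega\in C^{1,\kappa}\) and \(0<\tau<\kappa<1\). Put \(2_*=2d/(d-1)\). There is \(t_0\in(0,1]\) such that, for \(x\in\overline\Omega\) and \(0<t\le t_0\), we have \(|U_t(x)|\ge t^d/C\) and
\begin{equation}\label{eq:poincare}
 t^{-d/2_*}\|\varphi-\overline\varphi\|_{L^{2_*}(U_t(x))}\le Ct^{1-d/2}\|\nabla\varphi\|_{L^2(U_{3t}(x))},
\end{equation}
where \(\overline\varphi\) is the mean over \(U_t(x)\). Indeed, either \(U_t(x)\) is a ball, or \(U_t(x)\subset U_{2t}(x')\subset U_{3t}(x)\) for some \(x'\in\partial\Omega\). In the second case the Sobolev--Poincar\'e inequality on \(U_{2t}(x')\) applies.

\subsection{Dipole solutions of the effective problem}

Let \(x_0\in\overline\Omega\) and \(0<\delta\le t_0/2\). We call \(f\) a \emph{dipole} at \((x_0,\delta)\) if it vanishes outside \(U_{2\delta}(x_0)\), has integral zero, and satisfies \(|f|\le\delta^{-d-1}\).

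\begin{lemma}[Decay of dipole solutions]\label{lem:dipole}
Let \(f\) be a dipole at \((x_0,\delta)\), and let \(v\) be the dual solution of \(\varphi\mapsto\int_\Omega f\cdot\varphi\). For \(x\in\Omega\) and \(t=\delta+|x-x_0|\),
\[
 \|\nabla v\|_{L^\infty(U_{t/8}(x))}+t^\tau[\nabla v]_{C^{0,\tau}(U_{t/8}(x))}\le Ct^{-d}.
\]
\end{lemma}

\begin{proof}
Since \(\int f=0\), inequality \eqref{eq:poincare} gives
\begin{equation}\label{eq:fbound}
 \Bigl|\int_\Omega f\cdot\varphi\Bigr|\le C\delta^{-d/2}\|\nabla\varphi\|_{L^2(U_{6\delta}(x_0))}
 \le C\|\nabla\varphi\|_{L^\infty(U_{6\delta}(x_0))} .
\end{equation}
Hence \(\|\nabla v\|_{L^2(\Omega)}\le C\delta^{-d/2}\), and the traction \(h\) in \eqref{eq:dualsol} has norm at most \(C\le Ct^{-d}\). If \(t\le24\delta\), the lemma follows at once from \eqref{eq:schauder} on \(U_{t/4}(x)\).

Let \(t>24\delta\). Then \(B_{t/4}(x)\) and \(B_{t/2}(x_0)\) are disjoint. Put \(F=\mathbf 1_{U_{t/4}(x)}\nabla v\), and let \(\psi\) be the dual solution of \(\varphi\mapsto\int_\Omega F:\nabla\varphi\). Both \(\|\nabla\psi\|_{L^2(\Omega)}\) and the extra traction of \(\psi\) are bounded by \(C\|F\|_{L^2(\Omega)}\). Since \(F=0\) in \(U_{t/2}(x_0)\), we may apply \eqref{eq:schauder} to \(\psi\) there. With \eqref{eq:fbound} and \(6\delta<t/4\), we find
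\[
 \|F\|_{L^2(\Omega)}^2=\ah(\psi,v)=\int_\Omega f\cdot\psi
 \le C\|\nabla\psi\|_{L^\infty(U_{t/4}(x_0))}\le Ct^{-d/2}\|F\|_{L^2(\Omega)} .
\]
Thus \(\|\nabla v\|_{L^2(U_{t/4}(x))}\le Ct^{-d/2}\). As \(f=0\) on this set, \eqref{eq:schauder} again gives the result.
\end{proof}

\subsection{The estimate at the period scale}

The next proposition does not use any smoothness of the inclusions.

\begin{proposition}[Large-scale bound]\label{prop:large}
For all \(0<\eps<1\) and \(x\in\overline\Omega\),
\[
 \|X_\eps\|_{U_\eps(x)}\le C\eps^{d/2}\|g\|_{C^{0,\tau}(\partial\Omega)} .
\]
\end{proposition}

\begin{proof}
Normalize so that \(\|g\|_{C^{0,\tau}(\partial\Omega)}=1\). By \eqref{eq:schauder}, \(\|\nabla u_0\|_{L^\infty(\Omega)}\le C\). Let \(\delta=L\eps\), where the constant \(L\ge24\sqrt d\) is fixed at the end. Until then, \(C\) does not depend on \(L\). If \(\delta>t_0/2\), then \(\eps>t_0/(2L)\), and the proposition follows from \eqref{eq:apriori}. So assume \(\delta\le t_0/2\), and set
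\[
 K=\sup_{x\in\overline\Omega}\delta^{-d/2}\|X_\eps\|_{U_\delta(x)}<\infty .
\]
It suffices to show that \(K\le C\). A covering by balls of radius \(\delta\) gives
\begin{equation}\label{eq:cover}
 \|X_\eps\|_{U_t(x)}\le CKt^{d/2}\qquad\text{for }x\in\overline\Omega,\ t\ge\delta .
\end{equation}
Fix \(x_0\in\overline\Omega\), and write \(U=U_{2\delta}(x_0)\), \(z=u_\eps-u_0\) and \(\sigma=\min\{\tau,\frac12\}\). A bar denotes the mean over \(U\).

\smallskip\noindent\textbf{Step 1: Oscillation of the displacement.} Let \(f\) be a dipole at \((x_0,\delta)\), with dual solution \(v\). In each cell choose a point \(x_Q\in Q\cap\Omega\), and put \(t_Q=\delta+|x_Q-x_0|\). Since \(L\ge24\sqrt d\), we have \(Q^*\subset B_{t_Q/8}(x_Q)\). Lemma~\ref{lem:dipole} therefore gives
\[
 \beta_Q(v)\le C\eps^{d/2}t_Q^{-d}(\eps/t_Q)^\tau\quad(Q\text{ inner}),\qquad
 \beta_Q(v)\le C\eps^{d/2}t_Q^{-d}\quad(Q\text{ outer}).
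\]
For \(t=2^j\delta\), \(j\ge0\), the cells with \(t\le t_Q<2t\) lie in \(B_{3t}(x_0)\). There are at most \(C(t/\eps)^d\) of them. At most \(C(t/\eps)^{d-1}\) are outer, since outer cells lie within \(5d\eps\) of \(\partial\Omega\). Hence
\[
 \Bigl(\sum_{t\le t_Q<2t}\beta_Q(v)^2\Bigr)^{1/2}\le Ct^{-d/2}\bigl((\eps/t)^\tau+(\eps/t)^{1/2}\bigr)\le Ct^{-d/2}(\eps/t)^\sigma .
\]
Insert this bound and \eqref{eq:cover} into \eqref{eq:dual}. Since \(z\in V\),
\[
 \int_\Omega f\cdot z=\ah(v,z)\le CK\sum_{j\ge0}\Bigl(\frac{\eps}{2^j\delta}\Bigr)^\sigma\le CKL^{-\sigma}.
\]
Now take \(f=\frac12\delta^{-d-1}(\nu-\overline\nu)\mathbf 1_U\), where \(\nu=(z-\overline z)/|z-\overline z|\), and \(\nu=0\) where \(z=\overline z\). The left side becomes \(\frac12\delta^{-d-1}\|z-\overline z\|_{L^1(U)}\). Because \(\nabla u_0\) is bounded, we conclude that
\begin{equation}\label{eq:L1}
 \delta^{-1-d}\|u_\eps-\overline{u_\eps}\|_{L^1(U)}\le C\bigl(1+KL^{-\sigma}\bigr).
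\end{equation}

\smallskip\noindent\textbf{Step 2: Absorption.} By \eqref{eq:poincare} and \eqref{eq:cover}, \(\delta^{-1-d/2_*}\|u_\eps-\overline{u_\eps}\|_{L^{2_*}(U)}\le CK\). Interpolate between this and \eqref{eq:L1}, using \(\frac12=\frac1{d+1}+\frac d{d+1}\cdot\frac1{2_*}\). We get
\[
 \delta^{-1-d/2}\|u_\eps-\overline{u_\eps}\|_{L^2(U)}\le C\bigl(1+KL^{-\sigma}\bigr)^{\frac1{d+1}}K^{\frac d{d+1}} .
\]
Apply Lemma~\ref{lem:energy}(b) to \((u_\eps-\overline{u_\eps},p_\eps)\), with \(t=\delta\) and \(R=C|\nabla u_0|\le C\). Taking the supremum over \(x_0\) gives
\[
 K\le C+CK^{\frac d{d+1}}+CL^{-\frac\sigma{d+1}}K .
\]
Fix \(L\) so large that the last term is at most \(K/2\). Since \(K\) is finite, it follows that \(K\le C\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let \(x\in\Omega\), and suppose first that \(B_{a\eps}(x)\subset\Omega\). This ball meets at most one of the sets \(\eps(k+\omega)\). So the pair \((\eps^{-1}u_\eps(\eps y),p_\eps(\eps y))\) satisfies the hypotheses of Proposition~\ref{prop:local} in \(B_a(x/\eps)\), and we may take \(s=\infty\).

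If \(B_{a\eps}(x)\not\subset\Omega\), then \(U_{2a\eps}(x)\) lies within \(3a\eps\) of \(\partial\Omega\) and meets no inclusion. There \(p_\eps=0\), and \eqref{eq:schauder} applies to \(u_\eps\) with \(A^0=A_+\), \(f=0\) and \(h=g\).

Since \(2a<1\), both cases give
\[
 \bigl\||X_\eps|_*\bigr\|_{L^\infty(U_{a\eps/2}(x))}\le C\eps^{-d/2}\|X_\eps\|_{U_\eps(x)}+C\|g\|_{C^{0,\tau}(\partial\Omega)} .
\]
By Proposition~\ref{prop:large}, the right side is at most \(C\|g\|_{C^{0,\tau}(\partial\Omega)}\).
\end{proof}

\appendix
\section{The gradient bound for layered elliptic systems}\label{app}

The following lemma was used in Proposition~\ref{prop:local}. It is known, and its proof combines ideas from \cite{CKV} and \cite{XJW}. No symmetry of the coefficients is needed.

\begin{lemma}\label{lem:laminate}
Let \(\mathbb A\) be a measurable tensor on \(B_1\), and let \(\kappa\in(0,1)\) and \(C_0\ge1\). Suppose that
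\[
 |\mathbb A|\le C_0,\qquad \mathbb AZ:Z\ge C_0^{-1}|Z|^2,\qquad
 |\mathbb A(x',x_d)-\mathbb A(y',x_d)|\le C_0|x'-y'|^\kappa .
\]
Then every \(W\in H^1(B_1;\R^N)\) with \(\diver(\mathbb A\nabla W)=0\) satisfies
\[
 \|\nabla W\|_{L^\infty(B_{1/2})}\le C\|\nabla W\|_{L^2(B_1)},\qquad C=C(d,N,\kappa,C_0).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Coefficients depending only on \(x_d\).} Use difference quotients and Caccioppoli's inequality repeatedly. They show that every derivative of \(W\) in the variables \(x'\) is again a solution, and that its gradient is bounded in \(L^2(B_{3/4})\) by a multiple of \(\|\nabla W\|_{L^2(B_1)}\). The flux \(J=(\mathbb A\nabla W)e_d\) satisfies
\[
 \partial_dJ=-\sum_{i<d}(\mathbb A\nabla\partial_iW)e_i .
\]
Hence \(J\), \(\nabla_{x'}W\) and all their \(x'\)-derivatives belong to \(H^1(B_{3/4})\), with bounds of the same kind. On small cubes \(I'\times I\) we have the embedding \(H^1(I;H^d(I'))\subset L^\infty(I'\times I)\). It bounds \(J\) and \(\nabla_{x'}W\) on \(B_{1/2}\). Finally, ellipticity with \(Z=\partial_dW\otimes e_d\) gives \(|\partial_dW|\le C(|J|+|\nabla_{x'}W|)\).

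\smallskip\noindent\textbf{Step 2: The general case.} Let \(y\in B_{1/2}\) be a Lebesgue point of \(\nabla W\). For \(k\ge1\), put \(B^k=B_{2^{-k}}(y)\), and let \(E_k\) be the quadratic mean of \(|\nabla W|\) over \(B^k\). Note that \(E_{k+1}\le CE_k\). Let \(W_k\in W+H^1_0(B^k;\R^N)\) solve the system with coefficients \(\mathbb A(y',x_d)\). By the energy estimate, the quadratic mean of \(|\nabla(W-W_k)|\) over \(B^k\) is at most \(C2^{-k\kappa}E_k\).

Apply Step~1, after scaling, to \(W_1\) in \(B^1\) and to \(W_{k+1}-W_k\) in \(B^{k+1}\). This gives
\[
 \|\nabla W_1\|_{L^\infty(B^2)}\le CE_1,\qquad
 \|\nabla(W_{k+1}-W_k)\|_{L^\infty(B^{k+2})}\le C2^{-k\kappa}E_k .
\]
On \(B^{k+1}\), write \(W=W_1+\sum_{j<k}(W_{j+1}-W_j)+(W-W_k)\). Then
\[
 E_{k+1}\le S_k:=CE_1+C\sum_{j\le k}2^{-j\kappa}E_j .
\]
Thus \(S_{k+1}\le(1+C2^{-k\kappa})S_k\). The product of these factors converges, so \(E_k\le CE_1\) for all \(k\). Letting \(k\to\infty\) yields \(|\nabla W(y)|\le CE_1\le C\|\nabla W\|_{L^2(B_1)}\).
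\end{proof}

\end{document}
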